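\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Error Term in Fujii's Formula]{On the Size of the Error Term in Fujii's Average Goldbach Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Riemann Hypothesis the error term in Fujii's formula for the average number of Goldbach representations is known to be $O(N\log^3\!N)$. Under the same hypothesis we prove an exponential moment inequality which contains this bound, and which shows that the error is $O(N\log^2\!N)$ in logarithmic mean square. Both exponents are attained if the zeros are allowed to move by a small fraction of their mean spacing. We also obtain a two-sided omega result, and smaller bounds under hypotheses of pair correlation type.
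\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $\Lambda$ denote the von Mangoldt function, and write
\[ \psi_2(n)=\sum_{m+m'=n}\Lambda(m)\Lambda(m') \]
for the weighted number of Goldbach representations of $n$. Fujii \cite{Fujii} found that the average of $\psi_2(n)$ has a second main term coming from the nontrivial zeros $\rho=\beta+i\gamma$ of $\zeta(s)$. On the Riemann Hypothesis (RH) his error term was $O((N\log N)^{4/3})$. Bhowmik and Schlage-Puchta \cite{BS} reduced it to $O(N\log^5\!N)$, and the best bound known is that of \cite{LZ}.

\begin{theorem*}[Languasco-Zaccagnini] On RH,
\begin{equation}\label{LZ}
\sum_{n\le N}\psi_2(n)=\frac{N^2}{2}-2\sum_\rho\frac{N^{\rho+1}}{\rho(\rho+1)}+O(N\log^3\!N).
\end{equation}
\end{theorem*}

Goldston and Suriajaya \cite[Theorem 1]{GS} showed unconditionally that for integers $N\ge2$ the error in \eqref{LZ} equals $E(N)+O(N)$, where
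\begin{equation}\label{Edef}
E(N):=\sum_{m+m'\le N}\Lambda_0(m)\Lambda_0(m'),\qquad \Lambda_0(n):=\Lambda(n)-1 .
\end{equation}
They recovered \eqref{LZ}, and they obtained $o(N\log^3\!N)$ and $O(N\log^2\!N)$ from two conjectural bounds for Montgomery's pair correlation function. They also asked whether $E(N)=o(N\log N)$. Later work has dealt with general zero-free regions \cite{BCSS}, arithmetic progressions \cite{Nguyen} and explicit constants \cite{BEP}. We know of no improvement of \eqref{LZ} on RH alone, even for almost all $N$.

In this paper we determine how much of \eqref{LZ} can be saved by averaging over $N$, using only known information on the spacing of zeros. A proof of RH, and of the Generalized Riemann Hypothesis (GRH) for Dirichlet $L$-functions, was announced with a Lean formalization in November 2026 \cite{Alpoge}; see \cite{Banks} for an account. We keep these hypotheses in our statements to show where they are used. Granting that work, Theorems \ref{thm2}, \ref{thm4}, \ref{thm5} and Corollary \ref{cor1} are unconditional.

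Zeros are counted with multiplicity, sums over $m$, $n$ and $N$ run over positive integers unless we say otherwise, and $e(\alpha)=e^{2\pi i\alpha}$. For $\re z>0$ and $1\le T\le X/2$ put
\[ f(z):=\sum_n\Lambda_0(n)e^{-nz},\quad W(X,\alpha):=f\Big(\frac1X-2\pi i\alpha\Big),\quad
M(X,T):=\frac1T\int_{-T/X}^{T/X}|W(X,\alpha)|^2\,d\alpha . \]
The proofs of \eqref{LZ} in \cite{LZ} and \cite{GS} amount to bounding $E(N)/N$ by the sum of $M(N,T)$ over dyadic $T$. Our first result says that for most $N$ these dyadic pieces add like independent random variables.

\begin{Theorem}\label{thm1} Let $X=2^k$ with $k\ge1$, and let $\sigma(X)^2:=\sum_{0\le j<k}M(X,2^j)^2$. There is an absolute constant $C$ such that, for every integer $m\ge1$,
\begin{equation}\label{moments}
\frac1X\sum_{N\le X}E(N)^{2m}\le m!\,\big(CX^2\sigma(X)^2\big)^m .
\end{equation}
\end{Theorem}

The first application is our main result.

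\begin{Theorem}\label{thm2} Assume RH. There is an absolute constant $c>0$ such that, for all $Y\ge2$,
\begin{equation}\label{main}
\sum_{N\le Y}\frac1N\left\{\exp\left(\frac{c\,E(N)^2}{N^2\log^5Y}\right)-1\right\}\le1 .
\end{equation}
Moreover
\begin{equation}\label{maximal}
\sum_{2\le 2^k\le Y}2^{-k}\max_{N\le2^k}|E(N)|\ll\log^3Y .
\end{equation}
\end{Theorem}

Keeping only the last term of either sum gives \eqref{LZ}. The whole sum in \eqref{main} gives the following.

\begin{corollary}\label{cor1} Assume RH, and let $Y\ge2$.

{\bf (A)} We have
\[ \frac1{\log Y}\sum_{N\le Y}\frac1N\Big(\frac{E(N)}{N}\Big)^2\ll\log^4Y . \]
In particular, if $\omega(N)\to\infty$ then $|E(N)|\le\omega(N)N\log^2\!N$ on a set of logarithmic density $1$.

{\bf (B)} We have $\sum_{N\le Y}E(N)^2\ll Y^3\log^5Y$. For each $V>0$, at most $2Ye^{-cV^2}$ integers $N\le Y$ satisfy $|E(N)|>VN\log^{5/2}Y$.

{\bf (C)} We have $E(N)\ll N(\log N)^{5/2}(\log\log\log N)^{1/2}$ outside a set of integers whose reciprocals have a finite sum.
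\end{corollary}

Thus the bound $N\log^2\!N$, which in \cite{GS} depends on a pair correlation conjecture, holds on average without it.

The second application concerns the conditional results of \cite{GS}. Let $\psi(x)=\sum_{n\le x}\Lambda(n)$ and
\[ J(x,h):=\int_0^x(\psi(t+h)-\psi(t)-h)^2\,dt . \]
On RH, Saffari and Vaughan \cite{SV} proved that
\begin{equation}\label{SV}
J(x,h)\ll hx\log^2(2x/h),\qquad 1\le h\le x .
\end{equation}

\begin{Theorem}\label{thm3} Assume RH.

{\bf (A)} Suppose that for every continuous $g$ of compact support the limit
\begin{equation}\label{limit}
\lim_{T\to\infty}\frac{2\pi}{T\log T}\sum_{0<\gamma,\gamma'\le T}g\big((\gamma-\gamma')\log T\big)
\end{equation}
exists, whatever its value. Then $E(N)=o(N\log^3\!N)$ as $N\to\infty$.

{\bf (B)} Suppose that $J(x,h)\ll hx\log x$ for $x\ge2$ and $1\le h\le x$. Then, for some $c'>0$ and all $Y\ge2$,
\[ \sum_{N\le Y}\exp\left(\frac{c'E(N)^2}{Y^2\log^3Y}\right)\ll Y . \]

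{\bf (C)} Let $\ell(x)\ge\log\log x$ be nondecreasing, with $\ell(x^2)\ll\ell(x)$. Suppose that there are constants $A>0$ and $B$ such that, for large $x$,
\begin{equation}\label{MS}
J(x,h)=hx\Big(\log\frac xh+B+O\big((\log x)^{-5}\big)\Big)
\end{equation}
uniformly for integers $h$ with $\log^A\!x\le h\le xe^{-\ell(x)}$. Then for large $Y$
\[ \sum_{N\le Y}E(N)^2\ll Y^3\ell(Y)^5\qquad\text{and}\qquad
\frac1{\log Y}\sum_{N\le Y}\frac1N\Big(\frac{E(N)}N\Big)^2\ll\ell(Y)^4 . \]
\end{Theorem}

Part (A) is in the spirit of Gallagher and Mueller \cite{GaMu}, who deduced $\psi(x)=x+o(x^{1/2}\log^2\!x)$ from RH and a pair correlation hypothesis. Here the limiting measure is arbitrary, and may even be supported on a lattice. The hypothesis of (B) is the one which gives $E(N)\ll N\log^2\!N$ in \cite[Theorem 5 (B)]{GS}. Our conclusion contains that bound and gives $N\log^{3/2}\!N$ in mean square. The main term in \eqref{MS} is the one conjectured by Montgomery and Soundararajan \cite{MS}; the range and the error term should be regarded as further assumptions. If $\ell(x)=o(\sqrt{\log x})$ is admissible, then $E(N)=o(N\log N)$ on a set of logarithmic density $1$. Refined pair correlation hypotheses were applied to the prime number theorem in a similar way in \cite{LPZ}.

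We turn to lower bounds. The estimate $E(N)=\Omega(N\log\log N)$ of \cite{BS} comes from large jumps of $E(N)$, and so gives no information on the sign. Let $C_0$ be Euler's constant.

\begin{Theorem}\label{thm4} Assume GRH. Then
\[ \limsup_{N\to\infty}\frac{E(N)}{N\log\log N}\ge\frac{e^{C_0}}2,\qquad
\liminf_{N\to\infty}\frac{E(N)}{N\log\log N}\le-\frac{e^{C_0}}2 . \]
\end{Theorem}

We expect that $E(N)\ll N\log\log N$, but on RH or GRH alone we have not been able to improve \eqref{LZ} for every $N$. Our last result describes an obstruction. Assume RH, choose a real number $\gamma^*$ for each zero with $0<\gamma\le U$, and set
\[ \Lambda^*(n):=\Lambda(n)+\frac2{\sqrt n}\sum_{0<\gamma\le U}\big(\cos(\gamma\log n)-\cos(\gamma^*\log n)\big). \]
The Dirichlet series of $\Lambda^*$ differs from $-\zeta'/\zeta$ by a finite combination of shifts of $\zeta$. It has the same poles and residues, except that each pair $\frac12\pm i\gamma$ has moved to $\frac12\pm i\gamma^*$. Define $E^*(N)$ by \eqref{Edef} with $\Lambda^*$ in place of $\Lambda$.

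\begin{Theorem}\label{thm5} Assume RH. Let $U$ be sufficiently large and let $X\ge U^{10}$ be an integer. For each of the inequalities
\begin{equation}\label{barrier}
\sum_NE^*(N)^2e^{-2N/X}\gg X^3\log^5U,\qquad |E^*(X)|\gg X\log^3U,
\end{equation}
there is a choice of the $\gamma^*$, with $|\gamma^*-\gamma|\le7/\log X$, for which it holds. The implied constants are absolute.
\end{Theorem}

When $U=X^\delta$, each zero moves by at most $2\delta$ times the mean spacing. Hence no argument which tolerates such displacements can improve the order of magnitude in \eqref{LZ}, or in the mean square bounds of Corollary \ref{cor1}. This is a statement about methods and not about $E(N)$ itself, since $\Lambda^*$ need not be supported on prime powers.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $w=e^{-1/X}e(\alpha)$. By \eqref{Edef},
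\begin{equation}\label{generating}
\sum_NE(N)w^N=\frac{W(X,\alpha)^2}{1-w},\qquad\text{and}\quad |1-w|\asymp\frac1X+|\alpha|\quad\text{for }|\alpha|\le\frac12 .
\end{equation}
Split $[-\frac12,\frac12]$ into $\mathcal A_0=\{|\alpha|\le1/X\}$ and $\mathcal A_j=\{2^{j-1}/X<|\alpha|\le2^j/X\}$, $1\le j<k$. For $N\in\mathbb Z$ let
\[ E_j(N):=\frac1X\int_{\mathcal A_j}\frac{W(X,\alpha)^2}{1-w}\,e(-N\alpha)\,d\alpha . \]
These numbers are real, and $|E_j(N)|\le s_j:=C_1M(X,2^j)$ with $C_1$ absolute. For $N\ge1$ we have
\begin{equation}\label{pieces}
E(N)=Xe^{N/X}\sum_{0\le j<k}E_j(N),
\end{equation}
and in particular
\begin{equation}\label{triangle}
\max_{N\le X}|E(N)|\ll X\sum_{0\le j<k}M(X,2^j).
\end{equation}

We treat \eqref{pieces} as a lacunary series, by the classical product argument in the form used by Azuma \cite{Azuma}. For $N\in\mathbb Z$ put
\[ p(N)=\frac1{2X}\Big(\frac{\sin(\pi N/2X)}{\pi N/2X}\Big)^2,\qquad\text{so that}\quad
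\sum_{N\in\mathbb Z}p(N)e(N\xi)=\max(0,1-2X\lVert\xi\rVert), \]
where $\lVert\xi\rVert$ is the distance from $\xi$ to $\mathbb Z$. Then $p$ is a probability measure on $\mathbb Z$, and we write $\Ex$ for its expectation.

Suppose that $1\le j_1<\dots<j_r<k$ are congruent modulo $3$, and that $\alpha_i\in\mathcal A_{j_i}$. Then
\[ \frac5{7X}\le\Big(\frac12-\frac17\Big)\frac{2^{j_r}}X\le|\alpha_1+\dots+\alpha_r|\le\frac87\cdot\frac{2^{j_r}}X\le\frac47 . \]
Hence $\lVert\alpha_1+\dots+\alpha_r\rVert\ge1/(2X)$, and it follows that
\begin{equation}\label{orth}
\Ex(E_{j_1}\cdots E_{j_r})=0 .
\end{equation}
Let $G_a$ be the sum of the $E_j$ with $j\ge1$ and $j\equiv a\pmod3$, and let $G=G_0+G_1+G_2$. For real $\lambda$, convexity gives
\[ e^{\lambda E_j}\le\cosh(\lambda s_j)+\frac{E_j}{s_j}\sinh(\lambda s_j). \]
We multiply these inequalities over the $j$ occurring in $G_a$, expand, and use \eqref{orth}. This gives $\Ex e^{\lambda G_a}\le\prod_j\cosh(\lambda s_j)\le\exp(\frac12\lambda^2\sum_js_j^2)$, with $j$ running over the same indices. With $s=C_1\sigma(X)$, H\"older's inequality now yields
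\[ \Ex e^{\lambda G}\le\prod_{a=0}^2\big(\Ex e^{3\lambda G_a}\big)^{1/3}\le e^{3\lambda^2s^2/2}. \]
Take $\lambda=\pm\sqrt m/s$. Since $x^{2m}\le(2m)!\cosh x$ and $(2m)!\le m!\,(2m)^m$, we obtain
\[ \Ex G^{2m}\le m!\,(2e^{3/2}s^2)^m . \]
For $1\le N\le X$ we have $p(N)\ge2/(\pi^2X)$, and $|E(N)|\le eX(s+|G(N)|)$ by \eqref{pieces}. This proves \eqref{moments}.
\end{proof}

The arithmetic input for Theorem \ref{thm2} is the next lemma, whose proof closes this section. The case $k_1=k_2$ is known; see \cite{LP} and \cite{GS}. The saving of a logarithm by averaging over many scales goes back to Selberg \cite{Selberg} and Gallagher and Mueller \cite{GaMu}, for primes in short intervals.

\begin{lem}\label{lem1} Assume RH. For integers $1\le k_1\le k_2$ and $1\le T\le2^{k_1-1}$,
\[ \sum_{k_1\le k\le k_2}M(2^k,T)\ll(k_2-k_1)\log2T+\log^22T . \]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm2}]
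Let $k$ run over the positive integers with $2^{k-1}<Y$. By Lemma \ref{lem1}, for every $j\ge0$,
\[ \sum_{k>j}M(2^k,2^j)\ll\log^2Y , \]
and the sum is empty for all but $O(\log Y)$ values of $j$. With \eqref{triangle} this proves \eqref{maximal}. It also shows that
\[ \sum_k\sigma(2^k)^2\le\sum_j\Big(\sum_{k>j}M(2^k,2^j)\Big)^2\ll\log^5Y . \]
We apply Theorem \ref{thm1} on each interval $2^{k-1}<N\le2^k$, noting that $E(1)=0$. For $m\ge1$ we find
\[ \sum_{N\le Y}\frac1N\Big(\frac{E(N)}N\Big)^{2m}\le2\,m!\sum_k\big(4C\sigma(2^k)^2\big)^m\le2\,m!\,(C_2\log^5Y)^m \]
with $C_2$ absolute. If $c=1/(3C_2)$, the left side of \eqref{main} is therefore at most $2\sum_{m\ge1}3^{-m}=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Both mean square bounds follow from \eqref{main} and $e^x-1\ge x$. The density statement in (A) follows from Chebyshev's inequality on $Y^\epsilon<N\le Y$, with $\epsilon>0$ arbitrarily small. By \eqref{main} the exponentials appearing there have sum at most $2Y$, which gives the rest of (B). For (C), take $Y=2^{2^r}$ with $r\ge2$, and $cV^2=2\log r$. By \eqref{main}, the sum of $1/N$ over those $N\in(\sqrt Y,Y]$ with $|E(N)|>VN\log^{5/2}Y$ is at most $1/(r^2-1)$, and this is summable over $r$.
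\end{proof}

\begin{proof}[Proof of Lemma \ref{lem1}]
We use the known bound for close pairs of zeros
\begin{equation}\label{pairs}
\#\{(\gamma,\gamma'):|\gamma|,|\gamma'|\le Z,\ |\gamma-\gamma'|\le\delta\}\ll Z\log Z\,(1+\delta\log Z),\qquad Z\ge3,\quad 0<\delta\le1 .
\end{equation}
To recall its proof, let $F(x,Z)=\sum_{0<\gamma,\gamma'\le Z}4x^{i(\gamma-\gamma')}/(4+(\gamma-\gamma')^2)$. Montgomery's theorem, in the form \cite[Lemma 8]{GoMo}, gives $F(x,Z)=F(1/x,Z)\ll Z(x^{-2}\log^2Z+\log Z)$ for $1\le x\le Z$. With $D=\min(1/\delta,\log Z)$ it follows that $\int_{-D}^D(1-|u|/D)F(e^u,Z)\,du\ll Z\log^2Z$. Every pair contributes a nonnegative amount to this integral, and a pair with $|\gamma-\gamma'|\le\delta$ contributes $\gg D$. This gives \eqref{pairs}.

Next we need the explicit formula of Hardy and Littlewood. In
\[ \sum_n\Lambda(n)e^{-nz}=-\frac1{2\pi i}\int_{(2)}\frac{\zeta'}\zeta(s)\Gamma(s)z^{-s}\,ds \]
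move the line to $s=-\frac34+it$, where the integrand is $\ll|z|^{3/4}(2+|t|)^{-5/4}\log(2+|t|)$. For $\re z>0$ and $|z|\le5$ we have $\sum_ne^{-nz}=1/z+O(1)$, and so $f(z)=-\sum_\rho\Gamma(\rho)z^{-\rho}+O(1)$. Writing $z=e^{-u}(1+iy)$, this becomes
\begin{equation}\label{explicit}
f(z)=-e^{u/2}S(u,y)+O(1),\qquad S(u,y):=\sum_\gamma K(\gamma,y)e^{i\gamma u},
\end{equation}
where $K(t,y):=\Gamma(\frac12+it)(1+iy)^{-1/2-it}$. Put $\tau=|1+iy|$. As $\frac\pi2-|\arctan y|\ge1/\tau$, we have
\begin{equation}\label{K}
|K(t,y)|^2=\frac{\pi e^{2t\arctan y}}{\tau\cosh\pi t}\le\frac{2\pi}\tau e^{-2|t|/\tau}.
\end{equation}

Since $f$ is holomorphic, for $\re z_0=1/X$ we have
\begin{equation}\label{disc}
|f(z_0)|^2\le\frac{4X^2}\pi\iint_{|z-z_0|\le1/2X}|f(z)|^2\,dA(z).
\end{equation}
Take $z_0=1/X-2\pi i\alpha$ and integrate over $|\alpha|\le T/X\le\frac12$. Every point $z$ which occurs has $|z|\le5$, $|u-\log X|\le1$ and $|y|\le14T$, and it occurs for a set of $\alpha$ of measure $O(1/X)$. As $dA=e^{-2u}du\,dy$, we deduce from \eqref{explicit} that
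\begin{equation}\label{MS-bound}
M(X,T)\ll\frac1X+\frac1T\int_{-14T}^{14T}\int_{\log X-1}^{\log X+1}|S(u,y)|^2\,du\,dy .
\end{equation}

Let $D\ge1$, and write $x_+=\max(x,0)$. The function $(\sin(v/2D)/(v/2D))^2$ is at least $\frac12$ on $[-D,D]$, and its integral against $e^{i\xi v}$ is $2\pi D(1-D|\xi|)_+$. Hence for real $u_0$
\begin{equation}\label{Fejer}
\int_{u_0-D}^{u_0+D}|S(u,y)|^2\,du\le4\pi D\sum_{\gamma,\gamma'}K(\gamma,y)\overline{K(\gamma',y)}\,e^{i(\gamma-\gamma')u_0}(1-D|\gamma-\gamma'|)_+ .
\end{equation}
We group the pairs according to $(m-1)\tau<\max(|\gamma|,|\gamma'|)\le m\tau$, and apply \eqref{pairs} and \eqref{K}. This gives
\begin{equation}\label{Smean}
\int_{u_0-D}^{u_0+D}|S(u,y)|^2\,du\ll\sum_mme^{-m}\log(2m\tau)\big(D+\log(2m\tau)\big)\ll D\log2\tau+\log^22\tau .
\end{equation}
Finally, sum \eqref{MS-bound} over $X=2^k$. The intervals for $u$ have bounded overlap, so the lemma follows from \eqref{Smean} with $D=k_2-k_1+1$.
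\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section $X=2^k$ is large and $L=\log X$.

\begin{proof}[Proof of Theorem \ref{thm3} (A)]
The limit \eqref{limit} equals $\int g\,d\nu$ for an even positive measure $\nu$, and $\nu([-V,V])\ll1+V$ by \eqref{pairs}. Let $I(y)=\int_{L-1}^{L+1}|S(u,y)|^2\,du$, an even function of $y$. By \eqref{triangle} and \eqref{MS-bound},
\begin{equation}\label{Istart}
\frac1X\max_{N\le X}|E(N)|\ll1+\int_0^{7X}\frac{I(y)}{1+y}\,dy .
\end{equation}
Fix $0<\eta<\frac12$. Implied constants below are absolute, but the $o(\cdot)$ terms may depend on $\eta$. By \eqref{Smean}, the range $y\le X^\eta$ contributes $O(\eta^3L^3)$.

For $X^\eta<y\le7X$ we bound $I(y)$ by \eqref{Fejer}, with $u_0=L$ and $D=\eta\log y$. By \eqref{pairs} and \eqref{K}, the terms with $|\gamma|\le\eta y$ or $\gamma>y/\eta$ contribute $O(\eta L^2)$. The terms with $\gamma<-\eta y$ are negligible, since there $|K(\gamma,y)|^2\ll e^{-\pi|\gamma|}$. In the remaining range $\frac\partial{\partial t}\log K(t,y)$ is bounded in terms of $\eta$, by Stirling's formula. So for $|\gamma-\gamma'|\le1/D$ we have
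\[ K(\gamma,y)\overline{K(\gamma',y)}=(1+o(1))\frac{2\pi}ye^{-2\gamma/y}. \]
Put $a=L/\log y\in[\frac12,1/\eta]$ and $g_a(v)=e^{iav}(1-\eta|v|)_+$. The functions $g_a$ are equicontinuous and have a common compact support, and $\log t\sim\log y$ for $\eta y\le t\le y/\eta$. Hence \eqref{limit} gives, uniformly for such $t$ and $y$,
\[ \sum_{0<\gamma\le t}\sum_{\gamma'}g_a\big((\gamma-\gamma')\log y\big)=\frac{t\log y}{2\pi}\Big(\int g_a\,d\nu+o(1)\Big). \]
Here the $O(\log^2t)$ contributing pairs with $\gamma'>t$ have been absorbed in the error. By partial summation,
\[ I(y)\le4\pi\eta\Big(\int_\eta^{1/\eta}e^{-2t}\,dt\Big)\log^2y\int g_a\,d\nu+O(\eta L^2)+o(L^2). \]
We integrate this against $dy/y$. We have $\log^2y\,dy/y=-L^3a^{-4}\,da$, and the integral of $e^{iav}a^{-4}$ over any subinterval of $[\frac12,\infty)$ is $\ll(1+|v|)^{-1}$. Thus the right side of \eqref{Istart} is
\[ \ll\eta L^3\Big(1+\int_{|v|\le1/\eta}\frac{d\nu(v)}{1+|v|}\Big)+o(L^3)\ll\eta\log(1/\eta)L^3+o(L^3). \]
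Since $\eta$ is arbitrary, (A) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (B)]
By \cite[Theorem 2]{GS} and Cram\'er's RH bound $\int_0^x(\psi(t)-t)^2dt\ll x^2$, we have, for $1\le h\le X$,
\[ \int_0^{1/2h}|W(X,\alpha)|^2\,d\alpha\ll1+\frac X{h^2}+\frac1{h^2}\sum_m2^{-m}J(mX,h). \]
With $h=X/2T$ the hypothesis gives $M(X,T)\ll L$, so that $\sigma(X)^2\ll L^3$. Take $Y\le X<2Y$ and sum the exponential series using Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (C)]
By \eqref{generating} and Parseval's identity,
\begin{equation}\label{Parseval}
\sum_{N\le X}E(N)^2\ll\sum_{0\le j<k}\int_{\mathcal A_j}\frac{|W(X,\alpha)|^4}{(1/X+|\alpha|)^2}\,d\alpha .
\end{equation}
Let $T_0=L^{30}e^{\ell(X^2)}$, so that $\log T_0\ll\ell(X)$. We write $T=2^j$ and $h=X/2T$, and consider three ranges.

{\it The range $T\le T_0$.} By \eqref{K} we have $S(u,y)\ll\tau^{1/2}\log2\tau$. Hence $|W(X,\alpha)|^2\ll XT\log^22T$ on $\mathcal A_j$, by \eqref{explicit}. So $\mathcal A_j$ contributes $\ll X^3\ell(X)^2M(X,T)$ to \eqref{Parseval}.

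{\it The range $T>T_0$, $h\ge L^{A+1}$.} Let $R=\lceil L^3\rceil$ and $X/2\le X'\le2X$. For integers $d\ge0$ put
\[ V(d):=\int_{-\infty}^\infty\Big|\sum_{t<n\le t+d}\Lambda_0(n)e^{-n/X'}\Big|^2dt=\int_{-1/2}^{1/2}|W(X',\alpha)|^2\frac{\sin^2\pi d\alpha}{\sin^2\pi\alpha}\,d\alpha . \]
Let $h\le d\le Rh$, so that $d\le XL^{-27}$. We use partial summation and the RH bound $\psi(t)-t\ll t^{1/2}\log^2(t+2)$. For $t\ge0$ the sum over $n$ is
\[ e^{-t/X'}\Big(\psi(t+d)-\psi(t)-d+O\big(dX^{-1}(t+X)^{1/2}\log^2(t+X)\big)\Big), \]
and for $-d<t<0$ it is $O(d^{1/2}L^2)$. By Minkowski's inequality and an integration by parts,
\[ V(d)^{1/2}=\Big(\frac2{X'}\int_0^\infty J(t,d)e^{-2t/X'}\,dt\Big)^{1/2}+O(dL^2). \]
The hypothesis \eqref{MS} applies for $XL^{-10}\le t\le XL$. By \eqref{SV} and the monotonicity of $J$ in $t$, the other $t$ contribute $O(dXL^{-5})$ inside the bracket. Therefore, for a constant $B_1$,
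\begin{equation}\label{V}
V(d)=\tfrac12dX'\big(\log(X'/d)+B_1+O(L^{-5})\big).
\end{equation}
Consider the even nonnegative function $\Phi(\alpha)=|W(X',\alpha)|^2\sin^2(\pi h\alpha)/\sin^2(\pi\alpha)$. Its integral over $[-\frac12,\frac12]$ is $V(h)\ll hXL$. For $1\le m<R$, \eqref{V} gives
\[ \int_{-1/2}^{1/2}\Phi(\alpha)e(\pm mh\alpha)\,d\alpha=\frac{V((m+1)h)-2V(mh)+V((m-1)h)}2\ll hX\Big(\frac1m+\frac m{L^5}\Big). \]
Hence, for every real $\theta$,
\[ \int_{-1/2}^{1/2}\Phi(\alpha)\sum_{-R<m<R}\Big(1-\frac{|m|}R\Big)e(mh(\alpha-\theta))\,d\alpha\ll hXL . \]
The sum over $m$ is a Fej\'er kernel. It is nonnegative, and it is $\gg R$ when $|\alpha-\theta|\le1/X$. If also $|\theta|\le1/2h$, then $\Phi(\alpha)\gg h^2|W(X',\alpha)|^2$ for these $\alpha$, and so
\[ \int_{|\alpha-\theta|\le1/X}|W(X',\alpha)|^2\,d\alpha\ll\frac X{hL^2}. \]
This is uniform in $X'$, so \eqref{disc} gives $|W(X,\theta)|^2\ll X^2/(hL^2)$ on $\mathcal A_j$. The bound for $V(h)$ gives $\int_{\mathcal A_j}|W(X,\alpha)|^2d\alpha\ll XL/h$. Thus $\mathcal A_j$ contributes $\ll X^3/L$ to \eqref{Parseval}, and the whole range contributes $O(X^3)$.

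{\it The range $h<L^{A+1}$.} Here $|\alpha|>1/H$, where $H=4L^{A+1}$, and $\sum_nw^n\ll H$. Let $P=H^3L^{24}$, and choose a reduced fraction $a/q$ with $q\le X/P$ and $|\alpha-a/q|\le P/(qX)$. Vinogradov's estimate \cite[Chapter 25]{Davenport} states that
\[ \sum_{n\le t}\Lambda(n)e(n\alpha)\ll\big(tq^{-1/2}+t^{4/5}+(tq)^{1/2}\big)\log^4t,\qquad t\ge2 . \]
If $q>P$, partial summation then gives $W(X,\alpha)\ll XP^{-1/3}$. If $q\le P$, then $a\ne0$ and $|\alpha|\asymp|a|/q$, and the Siegel--Walfisz theorem gives
\[ W(X,\alpha)=\frac{\mu(q)}{\varphi(q)}\cdot\frac X{1-2\pi iX(\alpha-a/q)}+O(XP^{-1/3}). \]
Since $\int_0^1|W(X,\alpha)|^2d\alpha\ll XL$, the points where $|W|$ is at most a large constant times $XP^{-1/3}$ contribute $\ll H^2P^{-2/3}X^3L\ll X^3$. At the other points the main term dominates, and they contribute
\[ \ll X^3\sum_{q\ge1}\sum_{a\ne0}\frac{q^2}{a^2\varphi(q)^4}\ll X^3 . \]

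Collecting the three ranges, we have
\[ X^{-3}\sum_{N\le X}E(N)^2\ll1+\ell(X)^2\sum_{\substack{0\le j<k\\ 2^j\le T_0}}M(X,2^j). \]
Lemma \ref{lem1} with $k_1=k_2$ gives the first assertion. Summing over $X=2^k<2Y$ and applying Lemma \ref{lem1} for each $j\ll\ell(Y)$ gives the second.
\end{proof}

\section{Proofs of Theorems \ref{thm4} and \ref{thm5}}

\begin{proof}[Proof of Theorem \ref{thm4}]
As in \cite{BS} we work modulo a product of small primes, but we average $E(N)$ itself and not its jumps. Let $y$ be large, and put $q=\prod_{p\le y}p$, $X=q^7$ and $r=e^{-1/X}$. By \eqref{generating}, for $a=0$ or $1$,
\begin{equation}\label{progression}
q\sum_{q\mid N+a}E(N)r^N=\sum_{b=0}^{q-1}\frac{e(ab/q)\,W(X,b/q)^2}{1-re(b/q)} .
\end{equation}
By \eqref{explicit} we have $W(X,0)\ll X^{1/2}$, so the term $b=0$ is $O(X^2)$. On GRH, the sum of $\Lambda(n)$ over $n\le t$ in a reduced class modulo $d$ is $t/\varphi(d)+O(t^{1/2}\log^2t)$ for $t\ge2$; see \cite[Chapter 20]{Davenport}. Hence for $b\ne0$ and $d=q/(b,q)$,
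\[ W(X,b/q)=\frac{\mu(d)}{\varphi(d)}X+O(qX^{1/2}\log^2X). \]
We insert this in \eqref{progression} and replace $r$ by $1$ in the denominators, which are $\gg1/q$. The total error is $O(q^3X^{3/2}\log^2X)=O(X^2)$. The real part of $e(ab/q)/(1-e(b/q))$ is $(-1)^a/2$. By Mertens' theorem we conclude that
\[ q\sum_{q\mid N+a}E(N)r^N=\frac{(-1)^a}2X^2\sum_{d\mid q}\frac1{\varphi(d)}+O(X^2)\sim(-1)^a\frac{e^{C_0}}2X^2\log\log X . \]
On the other hand $q\sum_{q\mid N+a}r^NN\log\log N\sim X^2\log\log X$, and every $N$ in these sums is at least $q-1$. The theorem follows on letting $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Throughout, $T$ runs over the powers of $2$ in $[\sqrt U,U/2]$. We use the fact that $(T,3T/2]$ and $(3T/2,2T]$ each contain $\asymp T\log T$ ordinates.

Both constructions have the same form. We select disjoint sets $\cC$ of ordinates, and two candidates $\gamma^+,\gamma^-\in[\gamma,\gamma+7/\log X]$ for each $\gamma\in\cC$. Given signs $\epsilon_\cC=\pm1$, we take $\gamma^*=\gamma^{\epsilon_\cC}$ for $\gamma\in\cC$ and leave all other zeros fixed. Then
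\begin{equation}\label{signs}
\Lambda^*-1=b_0+\sum_\cC\epsilon_\cC b_\cC,\qquad
b_\cC(n)=\frac1{\sqrt n}\sum_{\gamma\in\cC}\big(\cos(\gamma^-\log n)-\cos(\gamma^+\log n)\big),
\end{equation}
where $b_0$ does not depend on the signs. For $s=\frac12+it$ with $1\le|t|\le2U$, comparison with an integral gives
\begin{equation}\label{EM}
\sum_{n\le x}n^{s-1}=\frac{x^s}s+O(U),\qquad x\ge0 .
\end{equation}

{\it The first inequality in \eqref{barrier}.} For each $T$ let $\cC$ consist of the ordinates in $(T,2T]$. Let $z=(1+iy)/X$ with $T\le y\le T+\frac13$. By \eqref{EM} and partial summation,
\[ \sum_nn^{s-1}e^{-nz}=X^{s}K(t,y)+O(U^2). \]
For $T\le t\le2T+1$, \eqref{K} and Stirling's formula give
\[ |K(t,y)|\asymp T^{-1/2},\quad K(-t,y)\ll e^{-T},\quad\frac\partial{\partial t}\log K(t,y)\ll1,\quad\Big|\frac\partial{\partial y}\log K(t,y)\Big|\le3 . \]
The argument of $X^{it}K(t,T)$ has derivative $\log X+O(1)$. We can therefore choose $\gamma^\pm$ so that $\pm X^{i\gamma^\pm}K(\gamma^\pm,T)$ is real and positive. Then $\pm X^{i\gamma^\pm}K(\gamma^\pm,y)$ has argument in $[-1,1]$, and so has real part $\gg T^{-1/2}$. Summing over $\gamma\in\cC$, we find
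\[ \Big|\sum_nb_\cC(n)e^{-nz}\Big|\gg(XT)^{1/2}\log T . \]
Let $f^*(z)=\sum_n(\Lambda^*(n)-1)e^{-nz}$, and choose the signs independently and uniformly at random. By \eqref{signs} and the orthogonality of the signs,
\[ \Ex|f^*(z)|^4\ge\big(\Ex|f^*(z)|^2\big)^2\gg X^2T^2\log^4T . \]
Parseval's identity, applied to the analogue of \eqref{generating}, now gives
\[ \Ex\sum_NE^*(N)^2e^{-2N/X}\gg X\sum_T\int_T^{T+1/3}\Ex\Big|f^*\Big(\frac{1+iy}X\Big)\Big|^4\frac{dy}{y^2}\gg X^3\log^5U . \]
Some choice of signs is at least as large as this mean.

{\it The second inequality in \eqref{barrier}.} Let $Q(b,b')=\sum_{m+n\le X}b(m)b'(n)$, so that $E^*(X)=Q(\Lambda^*-1,\Lambda^*-1)$. With $s'=\frac12+it'$ in the same range as $s$, two applications of \eqref{EM} give
\begin{align*}
Q(n^{s-1},n^{s'-1})&=\int_0^X\Big(\sum_{m\le X-v}m^{s-1}\Big)v^{s'-1}\,dv+O(UX^{1/2})\\
&=X^{s+s'}\kappa(t,t')+O(UX^{1/2}),\qquad\kappa(t,t'):=\frac{\Gamma(s)\Gamma(s')}{\Gamma(s+s'+1)} .
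\end{align*}
For $t,t'\in[T,2T+1]$, Stirling's formula shows that $|\kappa(t,t')|\asymp T^{-3/2}$, that both partial derivatives of $\kappa$ are $O(T^{-3/2})$, and that $\kappa(t,-t')\ll e^{-T}$.

Let $1/\delta$ be a large fixed integer. Cut each interval $(T,2T]$ into cells of length $\delta$, and call a cell lower or upper according as it lies in $(T,3T/2]$ or $(3T/2,2T]$. Our sets $\cC$ are the sets of ordinates in the cells. Write $|\cC|$ for the number of ordinates in a cell and $t_\cC$ for its left endpoint. Given $\omega_\cC\in\{1,i\}$, we choose the candidates for $\gamma\in\cC$ so that $X^{i\gamma^\pm}=\pm\omega_\cC$. If $U$ is large in terms of $\delta$, then for two cells $\cC$ and $\cD$ in $(T,2T]$,
\[ Q(b_\cC,b_\cD)=2X|\cC||\cD|\Big(\re\big(\omega_\cC\omega_\cD\kappa(t_\cC,t_\cD)\big)+O(\delta T^{-3/2})\Big). \]
From now on $\cC$ denotes a lower cell and $\cD$ an upper cell. Take every $\omega_\cD=1$. Since $(\re\kappa)^2+(\re i\kappa)^2=|\kappa|^2$, we can choose each $\omega_\cC$ so that
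\[ \sum_\cD|\cD|^2\big(\re(\omega_\cC\kappa(t_\cC,t_\cD))\big)^2\gg T^{-3}\sum_\cD|\cD|^2, \]
where $\cD$ runs over the upper cells in the same interval $(T,2T]$ as $\cC$. Fix $\delta$ sufficiently small. By the Cauchy-Schwarz inequality $\sum_\cD|\cD|^2\gg T\log^2T$, and therefore
\[ \Big(\sum_\cD Q(b_\cC,b_\cD)^2\Big)^{1/2}\gg\frac{X|\cC|\log T}T . \]
This remains true when $\cD$ runs over the upper cells for all $T$.

We finish as in the proof of Littlewood's inequality for bilinear forms \cite{Littlewood}. For random signs and real $x_\cD$, Khintchine's inequality states that $\Ex|\sum\epsilon_\cD x_\cD|\gg(\sum x_\cD^2)^{1/2}$. Hence there are signs $\epsilon_\cD$ for which $b''=\sum_\cD\epsilon_\cD b_\cD$ satisfies
\[ \sum_\cC|Q(b_\cC,b'')|\gg X\sum_T\log^2T\gg X\log^3U . \]
Choose the signs $\epsilon_\cC$ so that the left side equals $Q(b',b'')$, where $b'=\sum_\cC\epsilon_\cC b_\cC$. Each of the four sequences $b_0+\epsilon'b'+\epsilon''b''$ with $\epsilon',\epsilon''=\pm1$ has the form \eqref{signs}. The average of $\epsilon'\epsilon''E^*(X)$ over these four is $2Q(b',b'')$, so one of them has $|E^*(X)|\gg X\log^3U$.
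\end{proof}

\begin{thebibliography}{BCSS23}

\bibitem[Alp26]{Alpoge} L. Alp\"oge, Note accompanying the Lean formalization of the Riemann hypothesis, November 20, 2026, \url{https://alpo.ge/remark.pdf}.

\bibitem[Azu67]{Azuma} K. Azuma, {\it Weighted sums of certain dependent random variables}, T\^ohoku Math. J. {\bf 19} (1967), 357--367.

\bibitem[Ban26]{Banks} W. D. Banks, {\it The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem[BEP24]{BEP} G. Bhowmik, A.-M. Ernvall-Hyt\"onen and N. Paloj\"arvi, {\it Explicit estimates for the Goldbach summatory function}, arXiv:2411.00323.

\bibitem[BS10]{BS} G. Bhowmik and J.-C. Schlage-Puchta, {\it Mean representation number of integers as the sum of primes}, Nagoya Math. J. {\bf 200} (2010), 27--33.

\bibitem[BCSS23]{BCSS} K. Billington, M. Cheng, J. Schettler and A. I. Suriajaya, {\it The average number of Goldbach representations and zero-free regions of the Riemann zeta-function}, arXiv:2306.09102.

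\bibitem[Dav00]{Davenport} H. Davenport, {\it Multiplicative Number Theory}, 3rd ed., Graduate Texts in Mathematics {\bf 74}, Springer, New York, 2000.

\bibitem[Fuj91]{Fujii} A. Fujii, {\it An additive problem of prime numbers. II}, Proc. Japan Acad. Ser. A Math. Sci. {\bf 67} (1991), 248--252.

\bibitem[GM78]{GaMu} P. X. Gallagher and J. H. Mueller, {\it Primes and zeros in short intervals}, J. Reine Angew. Math. {\bf 303/304} (1978), 205--220.

\bibitem[GM87]{GoMo} D. A. Goldston and H. L. Montgomery, {\it Pair correlation of zeros and primes in short intervals}, Analytic Number Theory and Diophantine Problems, Birkh\"auser, Boston, 1987, 183--203.

\bibitem[GS23]{GS} D. A. Goldston and A. I. Suriajaya, {\it On an average Goldbach representation formula of Fujii}, Nagoya Math. J. {\bf 250} (2023), 511--532; arXiv:2110.14250.

\bibitem[LP94]{LP} A. Languasco and A. Perelli, {\it On Linnik's theorem on Goldbach numbers in short intervals and related problems}, Ann. Inst. Fourier (Grenoble) {\bf 44} (1994), 307--322.

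\bibitem[LPZ16]{LPZ} A. Languasco, A. Perelli and A. Zaccagnini, {\it An extension of the pair-correlation conjecture and applications}, Math. Res. Lett. {\bf 23} (2016), 201--220.

\bibitem[LZ12]{LZ} A. Languasco and A. Zaccagnini, {\it The number of Goldbach representations of an integer}, Proc. Amer. Math. Soc. {\bf 140} (2012), 795--804.

\bibitem[Lit30]{Littlewood} J. E. Littlewood, {\it On bounded bilinear forms in an infinite number of variables}, Quart. J. Math. Oxford {\bf 1} (1930), 164--174.

\bibitem[MS02]{MS} H. L. Montgomery and K. Soundararajan, {\it Beyond pair correlation}, Paul Erd\H{o}s and his Mathematics I, Bolyai Soc. Math. Stud. {\bf 11}, Budapest, 2002, 507--514.

\bibitem[Ngu24]{Nguyen} T. T. Nguyen, {\it Average orders of Goldbach estimates in arithmetic progressions}, arXiv:2407.18266.

\bibitem[SV77]{SV} B. Saffari and R. C. Vaughan, {\it On the fractional parts of $x/n$ and related sequences II}, Ann. Inst. Fourier (Grenoble) {\bf 27} (1977), no. 2, 1--30.

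\bibitem[Sel43]{Selberg} A. Selberg, {\it On the normal density of primes in small intervals, and the difference between consecutive primes}, Arch. Math. Naturvid. {\bf 47} (1943), 87--105.

\end{thebibliography}
\end{document}
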